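# Exact degeneracy between post-TOV gravity and the equation of state of relativistic stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The masses and radii of neutron stars depend both on the theory of gravity and on the equation of state (EOS) of dense matter. The post-Tolman-Oppenheimer-Volkoff (post-TOV) formalism of Glampedakis, Pappas, Silva and Berti relates the two through an effective energy density. That density varies from star to star, however, so it does not define an EOS. We prove that for small post-TOV parameters a single barotropic EOS reproduces the post-TOV mass-radius curve exactly within general relativity. This holds to all orders in the parameters, on any compact range of central pressures where the original EOS is smooth. The same is true for every deformation of a mass-radius curve that is small together with four derivatives. The proof recasts the inverse stellar structure problem as a well-posed evolution equation. It also shows that the mass-radius curve and the crust determine a piecewise smooth EOS uniquely, even with first-order phase transitions. For self-bound stars we compute the leading change of the EOS and show that the baryonic mass breaks the degeneracy.

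## I. Introduction

A neutron star probes strong gravity and supranuclear matter at once. Any test of general relativity (GR) with such a star must therefore ask whether an apparent anomaly could be due to the matter.

Glampedakis, Pappas, Silva and Berti [1, 2] gave this question a theory-independent form by adding parametrized corrections $\mathcal P$ and $\mathcal M$ to the TOV equations. They argued that the result is equivalent to GR with an effective energy density $\epsilon_{\rm eff}=\epsilon+\rho\mathcal M$. This equivalence has three limitations. It is derived only through second post-Newtonian (2PN) order. The function $\mathcal M$ depends on the radius and the enclosed mass, so $\epsilon_{\rm eff}(p)$ differs from one star to the next. Finally, the effective metric does not obey the radial Einstein equation: pressure corrections move the mass-radius curve while leaving $\epsilon_{\rm eff}=\epsilon$. The argument thus leaves open whether a post-TOV curve is the GR curve of any EOS.

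Exact equivalences are known for special theories in which gravity couples algebraically to matter [3]. Otherwise the degeneracy has been studied numerically within chosen EOS families [4, 5]. Most recently, Peng and Liu [5] fitted one post-TOV parameter against one nuclear parameter and found a partial compensation.

A general answer requires solving the inverse stellar structure problem, which goes back to Gerlach [6] and Lindblom [7]. Accurate numerical inversions exist [8, 9], and the map from EOS to curve is often described as one-to-one. Lindblom noted, however, that his uniqueness argument is not a rigorous proof [10]. We know of no later proof, and of no theorem guaranteeing that a prescribed curve comes from an EOS.

In this paper we prove existence, uniqueness and stability for the inverse problem, and deduce the exact degeneracy. We take from Ref. [7] the use of the enthalpy and the idea of stripping a star down to its core. Turning layer stripping into a closed evolution equation has a precedent in Simon's approach to inverse spectral theory [11].

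### A. Executive summary

With $G=c=1$, the post-TOV equations [1] read

$$
\frac{dp}{dr}=-\frac{(\epsilon+p)(m+4\pi r^3p)}{r(r-2m)}-\frac{\rho m}{r^2}\mathcal P,\qquad
\frac{dm}{dr}=4\pi r^2(\epsilon+\rho\mathcal M),
\tag{1}
$$

$$
\begin{aligned}
\mathcal P&=\delta_1\frac mr+4\pi\delta_2\frac{r^3p}{m}+\pi_1\frac{m^3}{r^5\rho}+\pi_2\frac{m^2}{r^2}+\pi_3r^2p+\pi_4\frac{\Pi p}{\rho},\\
\mathcal M&=\delta_3\frac mr+\delta_4\Pi+\mu_1\frac{m^3}{r^5\rho}+\mu_2\frac{m^2}{r^2}+\mu_3r^2p+\mu_4\frac{\Pi p}{\rho}+\mu_5\Pi^3\frac rm .
\end{aligned}
\tag{2}
$$

Here $\rho$ is the rest-mass density and $\Pi=\epsilon/\rho-1$. We write $\alpha$ for the vector of all thirteen parameters.

We use the enthalpy $h=\int_0^p dp/(\epsilon+p)$. An *EOS* is a function $\epsilon(h)$ that is bounded near $h=0$, and is piecewise smooth with a positive lower bound on each compact subset of $h>0$. "Smooth" means $C^\infty$ up to the endpoints of each piece. Jumps describe first-order phase transitions. The pressure follows from $p'=\epsilon+p$ and $p(0)=0$. The EOS is *self-bound* if it is smooth up to $h=0$ with $\epsilon(0)>0$.

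We label stars by their central enthalpy $s$ and record the mass-radius curve as

$$
\gamma(s)=\left(R^2,\;M/R^3\right).
\tag{3}
$$

Fix an EOS $\epsilon$, with GR curve $\gamma$ and post-TOV curve $\gamma_\alpha$. Let $J\subset[0,\infty)$ be a finite union of compact intervals near which $\epsilon$ is smooth, and whose GR stars have finite radius. We allow $0\in J$ if $\epsilon$ is self-bound. Let $K$ be any compact subset of the interior of $J$ relative to $[0,\infty)$.

We say that an EOS $\tilde\epsilon$ *reproduces* a curve $\tilde\gamma$ if two conditions hold:

- The difference $\tilde p-p$ is smooth and supported in $J$.
- There is an increasing map $\sigma:K\to J$ such that, for each $s\in K$, the GR star of $\tilde\epsilon$ with central enthalpy $\sigma(s)$ has exactly the mass and radius $\tilde\gamma(s)$.

**Theorem 1 (exact degeneracy).** *Let $\pi_1\ge0$. Suppose either that $\mu_5=0$, or that $\mu_5>0$, $0\notin J$ and $\Pi>0$ on $J$. For all sufficiently small such $\alpha$ there is an EOS $\epsilon_\alpha$ that reproduces $\gamma_\alpha$. The norm $\|\epsilon_\alpha-\epsilon\|_{C^1}$ tends to zero with $\alpha$, and is $O(|\alpha|)$ if $\pi_1=\mu_5=0$. If $0<dp/d\epsilon<1$ on $J$, the same holds for $\epsilon_\alpha$.*

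The excluded signs of $\pi_1$ and $\mu_5$ are those for which Sec. IV of Ref. [1] found no physical models. The set $K$ may include the maximum mass and any fold of the curve. Theorem 1 follows from a statement that makes no reference to a theory of gravity.

**Theorem 2 (existence and stability).** *There are constants $\eta_0,C>0$, depending on $\epsilon$, $J$ and $K$, with the following property. Let $\tilde\gamma$ be a smooth curve on $J$, with $R=0$ at $s=0$ if $0\in J$. If $\eta=\|\tilde\gamma-\gamma\|_{C^4(J)}\le\eta_0$, then some EOS $\tilde\epsilon$ reproduces $\tilde\gamma$, and*

$$
\|\tilde\epsilon-\epsilon\|_{C^1}+\sup_K|\sigma(s)-s|\le C\eta .
\tag{4}
$$

The last result needs no smallness assumption, and allows phase transitions anywhere.

**Theorem 3 (uniqueness).** *Let two EOSs agree on $[0,h_0]$ for some $h_0>0$, or let both be self-bound and put $h_0=0$. Suppose their GR curves satisfy $\tilde\gamma(\sigma(s))=\gamma(s)$ on $[h_0,h_2]$, where $\sigma$ is continuous, strictly increasing and fixes $h_0$. Then $\sigma$ is the identity and the two EOSs agree on $[0,h_2]$, apart from the values assigned at jumps.*

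### B. Plan of the paper

Section II derives an evolution equation obeyed by the cores of a stellar sequence. Section III shows that this equation is well posed and proves Theorems 2 and 3. Section IV proves Theorem 1 and works out an example, and Section V discusses the scope of the results. Appendix A contains the inequalities for our weighted norms. Appendix B treats the dependence of stellar models on $s$ and $\alpha$.

## II. Setting the stage: stellar sequences in general relativity

### A. The TOV equations

Define

$$
x=r^2,\quad y=\frac m{r^3},\quad E=\frac{4\pi}3\epsilon,\quad P=4\pi p,\quad a(x,y,P)=\frac{1-2xy}{y+P}.
$$

The TOV equations become

$$
\frac{dx}{dh}=-2a,\qquad \frac{dy}{dh}=3a\,\frac{y-E}{x},\qquad \frac{dP}{dh}=3E+P .
\tag{5}
$$

The star with central enthalpy $s$ is the solution $(x,y)(h,s)$ on $0\le h<s$ that has $x,y>0$ and $2xy<1$, with $x\to0$ and $y$ bounded as $h\to s$. Its value at $h=0$ is $\gamma(s)$.

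When $h\le s$ lie in the same smooth piece of the EOS, $x$ and $y$ are smooth up to $h=s$ (Appendix B). There they satisfy

$$
x=0,\qquad y=E(s),\qquad \partial_sx=\frac{2}{E+P}>0 .
\tag{6}
$$

### B. An evolution equation for stellar cores

Fix $h$, and remove from each star with $s>h$ the layers of enthalpy below $h$. By Eq. (6), the small cores that remain can be labelled by their squared radius. This defines a smooth *core function* $Y$ for small $x\ge0$:

$$
Y\big(h,x(h,s)\big)=y(h,s),\qquad Y(h,0)=E(h).
$$

Differentiating at fixed $s$ and using Eq. (5) gives

$$
\partial_hY=a(x,Y,P)\,LY,\qquad P'=3Y(h,0)+P,
\tag{7}
$$

where

$$
Lu=2\,\partial_xu+3Qu,\qquad (Qu)(x)=\frac{u(x)-u(0)}x .
$$

The EOS has dropped out of Eq. (7). It is now an output, read off at $x=0$. Setting $x=0$ in the equation also gives its derivative:

$$
E'=\frac{5\,\partial_xY(h,0)}{E+P}.
\tag{8}
$$

Conversely, let $(Y,P)$ be a smooth solution of Eq. (7). Along a characteristic $dx/dh=-2a$, the pair $(x,Y)$ solves the TOV equations with $E=Y(h,0)$. A characteristic that reaches $x=0$ does so with $y$ bounded, so it ends at a regular center.

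## III. The inverse problem

### A. The energy inequality

The difficulty in Eq. (7) is the nonlocal term $Q$. It costs one derivative at $x=0$, so it cannot be treated as a perturbation of the transport term. A suitable weight makes the sum of the two terms dissipative.

For smooth functions on $[0,X]$ put

$$
\langle u,v\rangle_N=\sum_{k=0}^N\int_0^Xx^4u^{(k)}v^{(k)}\,dx,\qquad \|u\|_N^2=\langle u,u\rangle_N .
$$

We take $N\ge4$ and write $N'=\max(4,N-1)$. By Appendix A, $\|u\|_{C^1}\le C\|u\|_4$. We call $(Y,P)$ *$B$-admissible* if

$$
\|Y\|_4+|P|\le B,\qquad Y+P\ge 1/B,\qquad 1-2xY\ge 1/B .
$$

**Lemma 1.** *For smooth $u$ and smooth $b\ge0$,*

$$
\langle u,bLu\rangle_N\le X^4b(X)\,u^{(N)}(X)^2+C\big(\|b\|_{N'}\|u\|_N+\|b\|_N\|u\|_{N'}\big)\|u\|_N .
\tag{9}
$$

*Proof.* Let $w=u^{(N)}$ and $z=(Qu)^{(N-1)}$. Differentiating $u=u(0)+xQu$ gives $w=xz'+Nz$. Also $(Lu)^{(N)}=2w'+3z'$. Hence

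$$
\begin{aligned}
x^4w\,(Lu)^{(N)}&=(x^4w^2)'-x^3w^2-3Nx^3wz\\
&=\Big[x^4\Big(w^2-\tfrac{3N}2z^2\Big)\Big]'-x^3\big[w^2+3N(N-2)z^2\big].
\end{aligned}
\tag{10}
$$

Multiply by $b$, discard the last term, which is nonpositive, and integrate by parts. Using Eqs. (A1) and (A2), we find

$$
\int_0^Xx^4b\,w\,(Lu)^{(N)}dx\le X^4b(X)w(X)^2+C\|b\|_4\|u\|_N^2 .
$$

Every other term of $\langle u,bLu\rangle_N$ is a multiple of $\int x^4u^{(k)}f^{(i)}(Lu)^{(j)}dx$, with $k\le N$, $f\in\{b,b'\}$ and $i+j\le N-1$. Equation (A3) with $n=N-1$, followed by Eq. (A2), bounds these terms as claimed. ∎

Now let $(Y,P)$ and $(\tilde Y,\tilde P)$ be smooth $B$-admissible solutions of Eq. (7), with coefficients $a$ and $\tilde a$. The differences $u=\tilde Y-Y$ and $\varpi=\tilde P-P$ satisfy

$$
\partial_hu=\tilde a\,Lu+(\tilde a-a)LY,\qquad \varpi'=3u(h,0)+\varpi,\qquad
\tilde a-a=-\frac{2xu+a(u+\varpi)}{\tilde Y+\tilde P}.
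\tag{11}
$$

Let $W=\|u\|_4^2+\varpi^2$. Lemma 1 and Appendix A give

$$
W'\le CW+2X^4\,\tilde a(h,X)\,\big[\partial_x^4u(h,X)\big]^2 .
\tag{12}
$$

The constant depends only on $X$, $B$ and $\|Y\|_5$. Only one of the two solutions needs a bound on a fifth derivative.

### B. Uniqueness: proof of Theorem 3

Let $h'$ be the largest value in $[h_0,h_2]$ below which the EOSs agree. For $s\in[h_0,h']$, integrate both systems inward from the common surface data $\gamma(s)$. The solutions coincide up to $\min(s,\sigma(s))$, where one of them reaches $x=0$. The other then does too, so $\sigma(s)=s$.

Suppose $h'<h_2$. For $s>h'$ the same inward integration shows that the stars $s$ and $\sigma(s)$ have equal $(x,y)$ at $h'$. Both EOSs are smooth just to the right of $h'$. Their core functions are therefore smooth and admissible on a small rectangle $[h',h'+T]\times[0,X_0]$, and $u=\varpi=0$ at $h'$.

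Evaluate $W$ on the shrinking interval $[0,X(h)]$, where $X(h)=X_0-V(h-h')$ and $V=2\sup\tilde a$. The moving endpoint contributes at most $-VX^4(\partial_x^4u)^2$ to $W'$, which absorbs the boundary term in Eq. (12). The constants are uniform while $X(h)\ge X_0/2$, so $W'\le CW$ there.

Thus $W=0$, and $\tilde E=E$ slightly beyond $h'$. This contradicts the choice of $h'$. ∎

### C. Local existence

**Lemma 2.** *Given $X$ and $B$, there are $T,C>0$ with the following property. Smooth $B$-admissible data on $[0,X]$ at $h=h'$ launch a smooth solution of Eq. (7) on $[h',h'+T]\times[0,X/2]$. It satisfies $0<a\le C$ and $|\partial_hY|+|P'|\le C$.*

*Proof.* We use implicit time steps, following Rothe's method [12].

Choose a smooth $0\le\chi\le1$ that equals $1$ on $[0,X/2]$ and $0$ on $[3X/4,X]$. Replace the initial function $Y^0$ by $\chi Y^0+(1-\chi)\min Y^0$. The new data are $B_1$-admissible, with $B_1$ depending only on $B$ and $X$. Replace $L$ by $L_\chi=2\partial_x+3\chi Q$. The difference $(L_\chi-L)u=3x^{-1}(\chi-1)(u-u(0))$ is bounded in every $\|\cdot\|_n$ with $n\ge3$, so Lemma 1 also holds for $L_\chi$.

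For a step $\tau>0$, put $b^k=a(x,Y^k,P^k)$ and define

$$
Y^{k+1}-\tau b^kL_\chi Y^{k+1}=Y^k,\qquad P^{k+1}=P^k+\tau\big(3Y^k(0)+P^k\big).
\tag{13}
$$

*Solving one step.* Suppose that $b^k>0$ and that $Y^k$ is smooth, and constant on $[3X/4,X]$. Writing $Y^{k+1}=e+xq$ turns Eq. (13) into

$$
2xq'+(5+2x\varphi)q=g,\qquad 2\varphi=\frac{3(\chi-1)}x-\frac1{\tau b^k},\qquad g=\frac{e-Y^k}{\tau b^k}.
$$

For each constant $e$ this has the smooth solution

$$
q(x)=\frac12\int_0^1t^{3/2}\exp\Big(-\int_{tx}^x\varphi\Big)\,g(tx)\,dt .
$$

The value $e+Xq(X)$ is affine in $e$ with positive slope, so we can choose $e$ to make $Y^{k+1}(X)=Y^k(X)$. On $[3X/4,X]$ the difference $Y^{k+1}-Y^k$ obeys a homogeneous linear ODE, and therefore vanishes. Thus $Y^{k+1}$ is again smooth and constant there.

*Uniform bounds.* Pair Eq. (13) with $Y^{k+1}$. The boundary term in Eq. (9) is zero, so

$$
\|Y^{k+1}\|_N\le\|Y^k\|_N+C\tau\big(\|b^k\|_{N'}\|Y^{k+1}\|_N+\|b^k\|_N\|Y^{k+1}\|_{N'}\big).
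\tag{14}
$$

First take $N=4$. As long as $(Y^k,P^k)$ is $2B_1$-admissible, Eq. (A4) bounds $\|b^k\|_4$. For small $\tau$ this gives $\|Y^{k+1}\|_4\le(1-C\tau)^{-1}\|Y^k\|_4$. Equation (13) then gives $\sup|Y^{k+1}-Y^k|+|P^{k+1}-P^k|\le C\tau$. Hence $2B_1$-admissibility persists for $k\tau\le T$, where $T$ depends only on $B$ and $X$.

For $N\ge5$, suppose the norms of order $N-1$ are bounded for $k\tau\le T$. Equations (14) and (A4) give

$$
(1-C_N\tau)\|Y^{k+1}\|_N\le(1+C_N\tau)\|Y^k\|_N+C_N\tau .
$$

By induction on $N$, every norm stays bounded on the same interval as $\tau\to0$.

*Passing to the limit.* The piecewise linear interpolants are bounded and Lipschitz in $h$ with values in every $C^j[0,X]$. By the Arzelà-Ascoli theorem a subsequence converges in all these spaces. The limit solves Eq. (7) with $L_\chi$ in place of $L$, and the equation makes it smooth in $h$. On $[0,X/2]$ we have $L_\chi=L$. ∎

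### D. Existence along the sequence: proof of Theorem 2

A mass-radius curve can fold, so it need not be a graph over $x$. We therefore use Eq. (7) only for small cores, and use the TOV equations for the layers outside them.

**Step 1: geometry of the reference sequence.** Assume first that $J=[h_0,h_3]$. Choose $h_2<h_*$ in $(h_0,h_3)$ with $K\subset[h_0,h_2]$. If $h_0>0$, choose also $h_1\in(h_0,\min K)$ and multiply $\tilde\gamma-\gamma$ by a fixed cutoff, so that it vanishes on $[h_0,h_1]$ and is unchanged on $K$. This increases $\eta$ by at most a constant factor.

By Eq. (6) and compactness we can successively choose positive constants $\ell$, $X$ and $\ell_0<\ell$ such that, for all $h\in[h_0,h_*]$,

$$
\partial_sx>0\ \text{ for } 0\le s-h\le\ell,\qquad x(h,h+\ell)\ge2X,\qquad x(h,h+\ell_0)\le X/4 .
$$

We take $\ell\le h_3-h_*$, and also $\ell\le h_1-h_0$ if $h_0>0$. The reference core function $Y$ is then smooth on $[h_0,h_*]\times[0,2X]$.

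**Step 2: the outer layers.** Consider a trial EOS that equals the reference one below $h_0$ and is smooth above it. Put

$$
\Delta(h)=\sup_{[h_0,h]}\big(|\tilde E-E|+|\tilde P-P|\big).
$$

Let $(\tilde x,\tilde y)(h,s)$ solve Eq. (5) for the trial EOS, with data $\tilde\gamma(s)$ at $h=0$.

In the region $h\le h_*$, $\max(h,h_0)+\ell_0\le s\le h_3$, the reference trajectories stay in a compact set on which Eq. (5) is regular. Apply Gronwall's inequality to this system and to its first four variational equations. It yields a $\delta>0$ such that, while $\eta+\Delta(h)\le\delta$, the trial trajectories exist in this region. They differ from the reference ones by at most $C(\eta+\Delta(h))$ in $C^4$ with respect to $s$.

Decrease $\delta$ if necessary. Then on the arc $\ell_0\le s-h\le\ell$, the function $\tilde x$ rises from below $X/3$ to above $X$, with $\partial_s\tilde x$ bounded below by a positive constant. The arc is thus the graph of a smooth function $Y^{\rm out}(h,x)$, and

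$$
\|Y^{\rm out}(h,\cdot)-Y(h,\cdot)\|_{C^4[X/3,X]}\le C\big(\eta+\Delta(h)\big).
\tag{15}
$$

As in Sec. II B, this function satisfies

$$
\partial_hY^{\rm out}=a(x,Y^{\rm out},\tilde P)\Big[2\partial_xY^{\rm out}+3\,\frac{Y^{\rm out}-\tilde E}{x}\Big].
\tag{16}
$$

**Step 3: an a priori bound.** We prescribe $\tilde P(h_0)=P(h_0)$. If $h_0>0$ we put $\tilde Y(h_0,\cdot)=Y(h_0,\cdot)$. If $h_0=0$ we let $\tilde Y(0,\cdot)$ be the function whose graph is the initial arc of $\tilde\gamma$. In both cases $W(h_0)\le C\eta^2$.

Consider a smooth solution of Eq. (7) on $[h_0,h']\times[0,X]$ with these data, and use $\tilde E=\tilde Y(\cdot,0)$ as the trial EOS. We call the solution *matched* if $\eta+\Delta(h')\le\delta$ and $\tilde Y=Y^{\rm out}$ for $X/3\le x\le X$. The initial data are matched with $h'=h_0$.

Fix $\delta_1$ and $B$ so that $W\le\delta_1$ implies $B$-admissibility. For a matched solution, Eq. (15) bounds the boundary term in Eq. (12). Also $\Delta(h)^2\le C\sup_{[h_0,h]}W$. So, while $W\le\delta_1$,

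$$
W(h)\le C\eta^2+C\int_{h_0}^h\sup_{[h_0,t]}W\,dt .
$$

Gronwall's inequality gives

$$
W(h)\le C_1\eta^2,
\tag{17}
$$

with $C_1$ independent of $h'\le h_*$. If $C_1\eta_0^2<\delta_1$, continuity shows that Eq. (17) holds throughout every matched solution.

**Step 4: continuation.** Given a solution matched up to $h'<h_*$, Lemma 2 provides a solution $Y^{\rm in}$ on $[h',h'+T]\times[0,X/2]$. This extends $\tilde E$ and $\tilde P$, with $\Delta\le C\eta+CT$. Choose $T$ and $\eta_0$ small, independently of $h'$, so that $\eta+\Delta\le\delta$ and characteristics move by less than $X/12$. Then $Y^{\rm out}$ also extends to $\min(h'+T,h_*)$.

We claim that $Y^{\rm in}=Y^{\rm out}$ for $X/3\le x\le5X/12$. Follow a characteristic of $Y^{\rm in}$ backward from such a point. It stays in $[X/3,X/2]$, so at $h'$ it lies on the graph of $Y^{\rm out}$. It therefore starts on a trial trajectory with $\ell_0\le s-h'\le\ell$. The two curves solve the same ODE, so they coincide while $s-h\ge\ell_0$. The value $s-h=\ell_0$ is never reached, since it would imply $\tilde x<X/3$. This proves the claim.

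By Eq. (16), the two functions join to a solution of Eq. (7) on $[0,X]$. It is smooth across $h'$, because the equation determines all $h$-derivatives from the data there. After finitely many steps we obtain a matched solution on $[h_0,h_*]$. Equations (17) and (8) give $\|\tilde E-E\|_{C^1}\le C\eta$ on this interval.

**Step 5: every trajectory is a regular star.** Let $s\in[h_0,h_2]$. There is an $h_s\ge h_0$ with $0\le s-h_s\le\ell$ such that either $x(h_s,s)=X/2$, or $h_s=h_0$ and $x(h_0,s)\le X/2$. At $h_s$ the trial trajectory lies on the graph of $\tilde Y$, within $C\eta$ of the reference trajectory. In the first case this follows from matching, and in the second from the choice of initial data.

From then on it is a characteristic of $\tilde Y$. Its speed $2\tilde a$ is bounded below and differs from $2a$ by $O(\eta)$. It therefore reaches a regular center at an enthalpy $\sigma(s)=s+O(\eta)$.

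The arrival is transversal, and $\partial_s\tilde x>0$ at $h_s$. Hence $\sigma$ is smooth with $\sigma'>0$, and $\sigma(h_0)=h_0$.

**Step 6: localization.** Multiply $\tilde p-p$ by a fixed cutoff that equals $1$ below $(h_2+h_*)/2$ and vanishes near $h_*$ and above. Then redefine $\tilde\epsilon=\tilde p'-\tilde p$. For small $\eta_0$ the stars of Step 5 are unaffected. Equation (4) holds because $\|\tilde p-p\|_{C^2}\le C\eta$. If $h_0>0$, Theorem 3 gives $\tilde\epsilon=\epsilon$ up to $h_1$, so the change is also smooth at $h_0$. This settles the case of one interval.

For several intervals we proceed upward. Suppose $\hat\epsilon$ handles those below $[h_0,h_3]$. Let $\Phi$ and $\hat\Phi$ be the flow maps of Eq. (5) from $h_0$ to the surface, for $\epsilon$ and $\hat\epsilon$ respectively. Near $\gamma([h_1,h_3])$, Gronwall's inequality puts $\Phi\circ\hat\Phi^{-1}$ within $C\eta$ of the identity in $C^4$.

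Apply the one-interval result to $\Phi\circ\hat\Phi^{-1}\circ\tilde\gamma$, which is needed only on $[h_1,h_3]$, and add the resulting pressure change to $\hat p$. The new stars have data $\hat\Phi^{-1}(\tilde\gamma(s))$ at $h_0$, and hence $\tilde\gamma(s)$ at the surface. The stars matched earlier never reach $h_0$ and are unchanged. ∎

## IV. Application to post-TOV stars

### A. Proof of Theorem 1

Appendix B shows that $\|\gamma_\alpha-\gamma\|_{C^4(J)}\to0$ as $\alpha\to0$ under the stated conditions. It also shows that this norm is $O(|\alpha|)$ when $\pi_1=\mu_5=0$. We apply Theorem 2 with $\tilde\gamma=\gamma_\alpha$.

The condition $0<dp/d\epsilon<1$ reads $\epsilon'>\epsilon+p$. This is a strict inequality on the compact set $J$, so Eq. (4) preserves it for small $\alpha$. ∎

We have used $M=m(R)$, as in Ref. [1]. The asymptotic mass $M(1-4\pi\mu_1M^2/R^2)^{-1/2}$ of Ref. [2] changes $\gamma_\alpha$ by $O(|\mu_1|)$ in $C^4$, so Theorem 1 holds for that definition too.

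### B. An explicit example

Take a self-bound EOS with $\rho=\epsilon=\epsilon_0$ at the surface, and put $E_0=4\pi\epsilon_0/3$. Set $\delta_i=\mu_5=0$. The other eight parameters may now have any size and sign. By Appendix B, $M/R^3$ is a smooth function of $R^2$ near $R=0$. Lemma 2 then gives a self-bound GR EOS that generates an initial arc of the post-TOV curve, and Theorem 3 shows that it is unique on the corresponding range.

Compare a post-TOV star and a GR star of the original EOS with the same small radius $R$. We have $h=O(R^2)$, $\Pi=O(h^2)$ and $\mathcal P,\mathcal M=O(R^4)$. Subtracting the two versions of Eq. (B1) shows that the largest differences obey

$$
\delta y=O(R^4+\delta h),\qquad \delta h=O\big(R^2(R^4+\delta y+\delta h)\big).
$$

Thus $h(r)$, $\epsilon(r)$, $\rho(r)$ and $m/r$ change only at order $R^6$. We may therefore evaluate $\mathcal M$ on the leading profiles $m=E_0r^3$ and $p=\tfrac12\epsilon_0E_0(R^2-r^2)$. This gives

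$$
\delta M=4\pi\epsilon_0\int_0^Rr^2\mathcal M\,dr+O(R^9)=\frac37\kappa E_0^3R^7+O(R^9),
\tag{18}
$$

where

$$
\kappa=\frac{4\pi}3\mu_1+\mu_2+\frac{3}{20\pi}\mu_3 .
$$

The initial value in Eq. (11) is then $u(0,x)=\tfrac37\kappa E_0^3x^2+O(x^3)$. Since $Lx^2=7x$, we get $\partial_h\partial_xu(0,0)=3\kappa E_0^2$. Equation (8) now gives $\delta E(0)=\delta E'(0)=0$ and $\delta E''(0)=15\kappa E_0$. Using $h=p/\epsilon_0+O(p^2)$, we obtain

$$
\epsilon_\alpha(p)=\epsilon(p)+\frac{15}2\,\kappa\,\frac{p^2}{\epsilon_0}+O(p^3).
\tag{19}
$$

Unlike $\epsilon_{\rm eff}$, this expression is the same for every star. At leading order the eight parameters enter through the single number $\kappa$.

### C. What survives the degeneracy

Theorem 1 cannot be extended to include the baryonic mass

$$
M_b=4\pi\int_0^Rr^2\rho\,(1-2m/r)^{-1/2}dr .
$$

Along any GR sequence with a fixed barotropic EOS, $dM=(\epsilon/\rho)_{\rm surface}\sqrt{1-2M/R}\;dM_b$ [13]. In the example above, $M_b$ changes only by $O(R^9)$ at fixed $R$. Both masses are $R^3$ times smooth functions of $R^2$, so we may differentiate Eq. (18):

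$$
\frac1{\sqrt{1-2M/R}}\,\frac{dM}{dM_b}=1+\kappa\frac{M^2}{R^2}+O\Big(\frac{M^3}{R^3}\Big).
\tag{20}
$$

In GR the left-hand side is constant for every EOS. If $\kappa\ne0$, no GR sequence reproduces $M$, $R$ and $M_b$ together on an initial arc.

## V. Conclusions and outlook

Small post-TOV corrections to a mass-radius curve can be absorbed exactly into one barotropic EOS. That EOS is unchanged outside the range $J$, and it inherits causality and thermodynamic stability. By Theorem 2, the same holds for any theory whose curve approaches the GR curve in $C^4$, at any post-Newtonian order or with no such expansion. Masses and radii alone, however precise, therefore cannot reveal a sufficiently small deviation of this kind without independent information on the EOS.

The results have limits. We have not computed $\eta_0$ for realistic EOSs, and some restriction on size is unavoidable, because GR curves obey inequalities such as Buchdahl's bound. The existence theorems omit arbitrarily small neighborhoods of the central enthalpies at which the EOS is not smooth. They also omit the limit $s\to0$ unless the matter is self-bound. The value of $\eta_0$ depends on these choices.

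The degeneracy can be lifted by further observables, as Eq. (20) shows. The exterior metric of Ref. [2] offers others. By Theorem 3, the crust and the mass-radius curve fix every other GR property of the sequence, including the moment of inertia and the tidal deformability. Measuring one of these as well gives a test of GR that needs no model of the core. Whether the mass-deformability curve obeys an analogue of Theorem 2 remains to be seen.

## Appendix A: Weighted inequalities

All functions here are smooth on $[0,X]$. Constants are uniform when $X$ ranges over a compact subset of $(0,\infty)$.

Integrate $(x^{2k+1}f^2)'$, and bound $f(X)$ by the $H^1$ norm on $[X/2,X]$. This gives Hardy's inequality,

$$
\int_0^Xx^{2k}f^2dx\le C\int_0^Xx^{2k+2}(f^2+f'^2)\,dx,\qquad k=0,1 .
$$

Combining it with $\sup|f|\le C\|f\|_{H^1}$ yields

$$
\begin{gathered}
\|xf^{(j)}\|_{L^2}\le C\|f\|_{j+1},\qquad
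\|f^{(j)}\|_{L^2}+\sup|xf^{(j)}|\le C\|f\|_{j+2},\\
\sup|f^{(j)}|\le C\|f\|_{j+3}.
\end{gathered}
\tag{A1}
$$

Next, $(Qf)^{(k)}(x)=\int_0^1t^kf^{(k+1)}(tx)\,dt$. For $k\ge2$, Minkowski's inequality gives $\|x^2(Qf)^{(k)}\|_{L^2}\le\|f\|_{k+1}\int_0^1t^{k-5/2}dt$. For $k=0,1$ it gives $\|(Qf)^{(k)}\|_{L^2}\le2\|f^{(k+1)}\|_{L^2}\le C\|f\|_4$. Therefore

$$
\|Qf\|_{N-1}+\|Lf\|_{N-1}\le C\|f\|_N,\qquad N\ge4 .
\tag{A2}
$$

For $n\ge3$ and $i+j\le n$, with $n^-=\max(3,n-1)$, we have

$$
\|x^2f^{(i)}g^{(j)}\|_{L^2}\le C\big(\|f\|_n\|g\|_{n^-}+\|f\|_{n^-}\|g\|_n\big).
\tag{A3}
$$

To see this, assume $i\le j$. If $i=0$, the left side is at most $C\|f\|_3\|g\|_n$. If $i\ge1$, it is at most $\sup|xf^{(i)}|\,\|xg^{(j)}\|_{L^2}\le C\|f\|_{i+2}\|g\|_{j+1}$. For $i=1$ this is bounded by $C\|f\|_3\|g\|_n$. For $i\ge2$ we have $i+2\le n$ and $j+1\le n-1$. This proves Eq. (A3), and the same bound follows for $\|fg\|_n$.

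Finally, let $(Y,P)$ be $B$-admissible and put $g=Y+P$. Since $1/g$ and $g'$ are bounded, direct differentiation gives $\|1/g\|_3\le C(B)$. The identity $(1/g)'=-g'(1/g)^2$ gives $\|1/g\|_n\le C(1+\|g\|_n\|1/g\|_{n-1}^2)$ for $n\ge4$. Induction on $n$ and multiplication by $1-2xY$ then yield

$$
\|a(x,Y,P)\|_N\le C_N\,(1+\|Y\|_N),
\tag{A4}
$$

where $C_N$ depends only on $N$, $X$, $B$ and a bound for $\|Y\|_{N'}$.

## Appendix B: Dependence on the central enthalpy and the parameters

In our variables Eq. (1) reads

$$
\frac{dh}{dx}=-\mathcal G,\qquad 2x\frac{dy}{dx}+3y=\mathcal F,
\tag{B1}
$$

with

$$
\mathcal G=\frac12\Big[\frac{y+P}{1-2xy}+\frac{\rho\,y\,\mathcal P}{\epsilon+p}\Big],\qquad \mathcal F=4\pi(\epsilon+\rho\mathcal M).
$$

The first law of thermodynamics gives $(\epsilon+p)/\rho\propto e^h$. Hence $\Pi$, $p/\rho$ and $\rho/(\epsilon+p)$ are bounded up to the surface.

### 1. The center when $\mu_5=0$

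Here $\mathcal F$ and $\mathcal G$ are smooth at $x=0$, and $\mathcal F|_{x=0}=f(h)$ does not depend on $y$. At an endpoint of a smooth piece we extend the EOS smoothly. Put $x=\xi t$ with $0\le t\le1$. Regular solutions satisfy

$$
h(t)=s-\xi\int_0^t\mathcal G\,dt',\qquad y(t)=\frac1{2t^{3/2}}\int_0^tt'^{1/2}\mathcal F\,dt' .
$$

This is a smooth equation on $C[0,1]^2$. At $\xi=0$ its solution is $h=s$, $y=f(s)/3$, and its linearization is triangular with identity operators on the diagonal. The implicit function theorem gives a locally unique solution that is smooth in $(\xi,s,\alpha)$.

Evaluating at $t=1$ shows that $h$ and $y$ are smooth in $(x,s,\alpha)$ up to $x=0$. For small $\alpha$, and near $s=0$ in Sec. IV B, both $f$ and $\mathcal G$ are positive at the center. We can then exchange $x$ and $h$. This proves the smoothness used in Eq. (6) and Sec. IV B.

### 2. The center when $\mu_5>0$

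In this case the mass grows like $r^2$. Put

$$
\lambda=\sqrt{\mu_5},\qquad m=r^2(r+\lambda)v,\qquad \omega=\frac r{r+\lambda},\qquad A=4\pi\rho\Pi^3>0 .
$$

The post-TOV star is the solution with $v$ bounded above and away from zero. Equation (1) becomes

$$
r\frac{dv}{dr}+2v=\omega(\mathcal F_0-v)+(1-\omega)^2\frac Av,\qquad \frac{dh}{dr}=-2r\mathcal G,
\tag{B2}
$$

where $\mathcal F_0$ is $\mathcal F$ without the $\mu_5$ term. By inspection of Eq. (2), $\mathcal F_0$ and $r\mathcal G$ are smooth in $(r,\lambda,v,h)$. Also $\mathcal F_0=f(h)>0$ at $r=0$.

Set $r=\xi t$, and for the moment let $\omega:(0,1]\to[0,1]$ be an arbitrary continuous function. Integrate Eq. (B2) from $t=0$, working with bounded continuous functions on $(0,1]$.

At $\xi=0$ we have $h=s$. There are constants $0<v_-<v_+$, independent of $\omega$, such that $dv/dt>0$ at $v_-$ and $dv/dt<0$ at $v_+$. Starting at $t_0$ and letting $t_0\to0$ along a subsequence gives a solution with values in $[v_-,v_+]$.

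The linearization about this solution is triangular. Its nontrivial diagonal entry leads to the equation

$$
\zeta+t^{-2}\int_0^tt'k\,\zeta\,dt'=g,\qquad k=\omega+(1-\omega)^2A/v^2\ge0 .
$$

The function $\psi=g-\zeta$ solves $t\psi'+(2+k)\psi=kg$. This has exactly one bounded solution, and $\sup|\psi|\le\sup|g|$. The inverse of the linearization is therefore bounded independently of $\omega$, as is each derivative of the nonlinear map.

The implicit function theorem now gives a solution for some fixed $\xi>0$. Each of its $s$-derivatives is bounded uniformly in $\omega$, in $s\in J$ and in small $\alpha$. The same linear estimate, applied to the difference of two solutions, gives uniqueness.

Now restore $\omega=r/(r+\lambda)$ and let $\alpha\to0$. Every subsequential limit solves the TOV equations with $m/r^3$ bounded and central enthalpy $s$, so it is the GR star. The uniform derivative bounds upgrade this to convergence in every $C^j(J)$ at $r=\xi$.

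### 3. The outer layers

Away from the center we use

$$
\frac{dx}{dh}=-\frac1{\mathcal G},\qquad \frac{dy}{dh}=\frac{3y-\mathcal F}{2x\mathcal G}.
\tag{B3}
$$

Near the reference trajectories, every correction and each of its $(x,y)$-derivatives is bounded by $C|\alpha|$, with one exception. The $\pi_1$ term gives $\mathcal G=\mathcal G_0+\theta x^2y^4$, where $\theta=\pi_1/[2(\epsilon+p)]$ may be unbounded at the surface.

However, $\mathcal G_0$ has a positive lower bound. Each $(x,y)$-derivative of $1/(\mathcal G_0+\theta x^2y^4)$ is therefore bounded uniformly for $\theta\ge0$. Moreover $\theta\to0$ at every $h>0$. By dominated convergence, the right-hand side of Eq. (B3) tends to its GR value in $L^1(dh;C^j)$ for every $j$.

Gronwall's inequality, applied to Eq. (B3) and its variational equations, gives $\gamma_\alpha\to\gamma$ in $C^4(J)$. When $\pi_1=\mu_5=0$, all the differences above are $O(|\alpha|)$.
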